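# A short proof of the Corson–Shelah theorems on infinite concatenation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume that every subset of $2^\omega$ has the Baire property. Corson and Shelah proved that if every subsequence of $(g_n)$ has an infinite product, then a homomorphism either kills almost all $g_n$ or has a target into which $2^\omega$ injects. We give a short proof from the definitions. It uses neither the Baire category theorem, the Kuratowski–Ulam theorem, Mycielski's theorem, forcing, nor any form of choice. The same lemma gives their second main theorem, on length functions.

## 1. Statements and background

Let **BP** be the statement that every $A\subseteq 2^\omega$ has the Baire property: there are an open set $U$ and nowhere dense sets $M_0,M_1,\dots$ with $A\mathbin{\triangle}U\subseteq\bigcup_j M_j$. Interleaving coordinates is a homeomorphism $2^\omega\times2^\omega\to2^\omega$, so BP also applies to subsets of $2^\omega\times 2^\omega$.

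Following [3], we consider a group $G$ with elements $g_n$ ($n\in\omega$) and $g^x$ ($x\in2^\omega$) arising in one of two ways.

**(a)** $G$ is a Hausdorff topological group and $g_n\searrow 1_G$. This means that for every $x\in 2^\omega$ the limit
$$g^x=\lim_{m\to\infty} g_0^{x(0)}\cdots g_m^{x(m)}$$
exists in $G$.

**(b)** $G\le\pi_1(X,p)$, and $(l_n)$ is a sequence of loops at $p$ that is *deeply concatenable* for $G$. This means that each neighbourhood of $p$ contains the images of all but finitely many $l_n$, and that $[l^x]\in G$ for every $x\in 2^\omega$. Here $l^x$ is the loop at $p$ which, on $[1-2^{-n},1-2^{-n-1}]$, runs through $l_n$ if $x(n)=1$ and rests at $p$ if $x(n)=0$. We put $g^x=[l^x]$ and $g_n=[l_n]$. Taking $x$ to be the indicator of $\{n\}$ shows that $g_n\in G$.

A *length function* on $G$ is a map $L:G\to[0,\infty)$ with $L(1)=0$, $L(g^{-1})=L(g)$ and $L(gh)\le L(g)+L(h)$.

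**Theorem A** (ZF + BP). *In either setting, let $\phi:G\to H$ be a homomorphism. If $\phi(g_n)\ne1$ for infinitely many $n$, then $2^\omega$ injects into $H$.*

**Theorem B** (ZF + BP). *In either setting, let $L$ be a length function on $G$. Then the sequence $(L(g_n))_{n\in\omega}$ is bounded.*

### Previous proofs

Corson and Shelah [3, Theorems A and B] proved both theorems in ZF + BP with the axiom of dependent choice (DC). I know of no simpler proof in the literature.

Their proof of Theorem A rests on the following fact. If a sufficiently regular equivalence relation on $2^\omega$ separates any two sequences that differ in exactly one coordinate, then it has continuum many classes. Shelah proved this for analytic relations by forcing [7, Lemma 1.3]; see also [8, Lemma 1.2]. Pawlikowski [6] replaced forcing by Baire category. The argument in [3] is of the latter kind and has three stages:

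1. Each class is meager, by a coordinate flip and the Baire category theorem.
2. The relation is therefore meager, by the Kuratowski–Ulam theorem [4].
3. It therefore has continuum many classes, by Mycielski's theorem [5].

Theorem B has a separate category proof in [3].

### What is new

The proof below never shows that the relation, or any of its classes, is meager. It writes down one candidate injection $2^\omega\to H$ and observes that a single collision forces $\phi(g_n)=1$ for all large $n$. Stated for arbitrary functions, this observation is a dichotomy that yields both theorems, in both settings, without DC.

The ingredients have known sources. Avoiding a meager set by matching prescribed words on infinitely many blocks is a standard device going back to Talagrand [9]; see [1] and [2, Theorem 5.2]. We combine it with the classical almost disjoint family of branches of the binary tree. Perturbing one member of an equivalent generic pair is the idea of Shelah's forcing proof, and the final cancellation in Theorem A is as in [3]. No result from these works is assumed.

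## 2. A dichotomy

A *word* is a finite binary sequence. For a word $u$, let $|u|$ be its length and $[u]\subseteq 2^\omega$ the set of its infinite extensions. Juxtaposition denotes concatenation. Fix an enumeration $w_0,w_1,\dots$ of all words, and an enumeration of all pairs of words.

**Lemma** (ZF). *Let $F:2^\omega\to Y$ be a function such that*
$$E=\{(x,y):F(x)=F(y)\}$$
*has the Baire property. Then at least one of the following holds.*

*(i) $2^\omega$ injects into $Y$.*

*(ii) There are $x\in2^\omega$ and $N\in\omega$ such that $F(z)=F(x)$ whenever $z$ is obtained from $x$ by changing finitely many coordinates $\ge N$.*

**Proof.** Fix an open set $U$ and nowhere dense sets $M_j$ with $E\mathbin{\triangle}U\subseteq\bigcup_jM_j$.

*Blocks.* We define pairs $(u_k,v_k)$ of nonempty words of equal length by recursion. At stage $k$, put $n_k=\sum_{i<k}|u_i|$. The set
$$\bigcup_{j\le k}\ \bigcup_{|s|=|t|=n_k}\{(x,y):(sx,ty)\in M_j\}$$
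is a finite union of nowhere dense sets, since each map $(x,y)\mapsto(sx,ty)$ is a homeomorphism onto an open set. So it misses some box $[u_k]\times[v_k]$ with $|u_k|=|v_k|\geq 1$. Take the first such pair.

Say that $(x,y)$ *matches at $k$* if $x$ reads $u_k$ and $y$ reads $v_k$ on the block $[n_k,n_{k+1})$. By construction, such a pair lies outside $M_0\cup\dots\cup M_k$. Hence
$$\text{a pair that matches at infinitely many $k$ is in $E$ if and only if it is in $U$.}\tag{1}$$

*The candidate injection.* For $\alpha\in2^\omega$, let $x_\alpha$ be the sequence whose $k$-th block is $u_k$ if $w_k$ is a prefix of $\alpha$, and $v_k$ otherwise. If $\alpha\mapsto F(x_\alpha)$ is injective, then (i) holds.

*A collision.* Otherwise $F(x_\alpha)=F(x_\beta)$ for some $\alpha\ne\beta$. Infinitely many prefixes of $\alpha$ are not prefixes of $\beta$, so $(x_\alpha,x_\beta)$ matches at infinitely many $k$. By (1) it lies in $U$. As $U$ is open, there is $N$ such that $(z,x_\beta)\in U$ whenever $z$ agrees with $x_\alpha$ below $N$. If such a $z$ differs from $x_\alpha$ in only finitely many coordinates, then $(z,x_\beta)$ still matches at infinitely many $k$. So (1) gives $F(z)=F(x_\beta)=F(x_\alpha)$, and (ii) holds with $x=x_\alpha$. ∎

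## 3. Proofs of the theorems

Let $x_{>n}$ be $x$ with its coordinates $0,\dots,n$ replaced by $0$. The only property of infinite products that we need is
$$g^x=g_0^{x(0)}\cdots g_n^{x(n)}\,g^{x_{>n}}.\tag{2}$$

In setting (a), this holds because left multiplication is continuous and limits are unique. In setting (b), cut $l^x$ at time $1-2^{-n-1}$. The first piece represents $g_0^{x(0)}\cdots g_n^{x(n)}$. The second is $l^{x_{>n}}$ with an initial constant segment removed, so it represents $g^{x_{>n}}$.

Under BP, the Lemma applies to every function on $2^\omega$.

**Proof of Theorem A.** Apply the Lemma to $F(x)=\phi(g^x)$. It suffices to rule out (ii), so suppose that $x$ and $N$ witness it. For $n\ge N$, let $z$ differ from $x$ exactly at $n$. By (2), the elements $g^x$ and $g^z$ are, in some order, $ab$ and $ag_nb$ for some $a,b\in G$. Thus $\phi(ab)=\phi(ag_nb)$, and so $\phi(g_n)=1$. This holds for every $n\ge N$, contrary to the hypothesis. ∎

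**Proof of Theorem B.** Apply the Lemma to $F(x)=\lceil L(g^x)\rceil\in\omega$. By Cantor's theorem (i) fails, so take $x$ and $N$ as in (ii). Put $c=F(x)$ and $a=g_0^{x(0)}\cdots g_{N-1}^{x(N-1)}$.

Given $n\ge N$, reset $x$ to $0$ on $[N,n)$ and to either $0$ or $1$ at $n$. By (2), the two resulting products are $ab$ and $ag_nb$, where $b=g^{x_{>n}}$. By (ii), both have length at most $c$. Since
$$g_n=a^{-1}(ag_nb)(ab)^{-1}a,$$
we get $L(g_n)\le 2c+2L(a)$ for all $n\ge N$. Neither $a$ nor $c$ depends on $n$, so the sequence is bounded. ∎

## 4. Comparison with the earlier proofs

Sections 2 and 3 are the whole argument. Apart from the definitions, the only fact about category they use is that a finite union of nowhere dense sets is nowhere dense.

| Step | In [3] | Here |
|---|---|---|
| Passing to a subsequence | Used in both theorems | Not needed |
| Each class is meager | Baire property of each class, Baire category theorem | Not needed |
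| The relation is meager | Baire property of the relation, Kuratowski–Ulam | Not needed |
| Producing the injection | Mycielski's theorem, cited | One recursion on pairs of words, an explicit formula, and openness of $U$ |
| Theorem B | A second category argument with growth estimates | The same lemma and the triangle inequality |
| Choice assumed | DC | None |

The block construction does the job that Mycielski's theorem does in [3]. It also gives one more property for free: matching at infinitely many blocks is unaffected by finite changes. This lets us change coordinates directly at a colliding pair, which is why the first two stages of the earlier proof disappear.

Compared with Shelah's forcing proof, equivalence (1) replaces the countable model, the forcing theorem and the appeal to absoluteness. It also applies to every relation with the Baire property, as Theorem A requires.

The Lemma recovers the Shelah–Pawlikowski fact quoted in Section 1, including its perfect set form. Let $E$ be an equivalence relation with the Baire property that separates sequences differing in exactly one coordinate, and let $F$ be its quotient map. Then (ii) fails, so the proof shows that $\alpha\mapsto F(x_\alpha)$ is injective. Each block of $x_\alpha$ depends on finitely many coordinates of $\alpha$, so $\alpha\mapsto x_\alpha$ is continuous. Its range is therefore a Cantor set of pairwise inequivalent points.

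Some applications in [3] use choice separately, for example to select the sequence $(g_n)$ in a completely metrizable group. The removal of DC is claimed here only for Theorems A and B themselves.

## References

1. T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
2. A. Blass, Combinatorial cardinal characteristics of the continuum, in *Handbook of Set Theory*, Springer, 2010, 395–489.
3. S. M. Corson and S. Shelah, Deeply concatenable subgroups might never be free, *J. Math. Soc. Japan* 71 (2019), 1123–1136; arXiv:1804.05538.
4. K. Kuratowski and S. Ulam, Quelques propriétés topologiques du produit combinatoire, *Fund. Math.* 19 (1932), 247–251.
5. J. Mycielski, Independent sets in topological algebras, *Fund. Math.* 55 (1964), 139–147.
6. J. Pawlikowski, The fundamental group of a compact metric space, *Proc. Amer. Math. Soc.* 126 (1998), 3083–3087.
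7. S. Shelah, Can the fundamental (homotopy) group of a space be the rationals?, *Proc. Amer. Math. Soc.* 103 (1988), 627–632.
8. S. Shelah, Strong dichotomy of cardinality, arXiv:math/9807183.
9. M. Talagrand, Compacts de fonctions mesurables et filtres non mesurables, *Studia Math.* 67 (1980), 13–43.
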